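\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{{\mathord{\mathbb R}}}

\begin{document}
\title[Indirect Coulomb Energy]{A short proof of the Benguria--Bley--Loss estimate on the indirect Coulomb energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benguria, Bley and Loss bounded the indirect Coulomb energy from below by a Lieb--Oxford term, with constant arbitrarily close to $1.4508$, and two corrections involving $(\sqrt\rho,|p|\sqrt\rho)$. We give a short proof of their theorem. After the usual smearing of the charges, it reduces to one elementary inequality in two real variables. The argument also removes the free parameter and one of the corrections, and lowers the constant in the other.
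\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be a normalized wave function of $N$ particles in $\R^3$, each of charge $e>0$. No permutation symmetry is assumed. Summing $|\psi|^2$ over the spins gives a probability density for the positions $x_1,\dots,x_N$, and we write $\langle\,\cdot\,\rangle$ for the corresponding expectation. The single particle charge density $\rho$ is determined by
\begin{equation}\label{density}
\int_{\R^3}\rho(x)h(x)\,dx=e\,\Big\langle\sum_{i=1}^N h(x_i)\Big\rangle
\end{equation}
for all measurable $h\ge0$. With the notation
\[
D(f,h)=\frac12\iint\frac{f(x)h(y)}{|x-y|}\,dx\,dy ,
\]
the indirect Coulomb energy of $\psi$ is
\begin{equation}\label{indirect}
E(\psi)=\Big\langle\sum_{i<j}\frac{e^2}{|x_i-x_j|}\Big\rangle-D(\rho,\rho).
\end{equation}
The lower bounds on $E$ that concern us involve two functionals of the density,
\begin{equation}\label{LT}
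\begin{gathered}
L=\int_{\R^3}\rho(x)^{4/3}\,dx,\\
T=(\sqrt\rho,|p|\sqrt\rho)=\frac1{2\pi^2}\iint\frac{\big(\sqrt{\rho(x)}-\sqrt{\rho(y)}\big)^2}{|x-y|^4}\,dx\,dy .
\end{gathered}
\end{equation}
Here $|p|=\sqrt{-\Delta}$, and the double integral formula can be found in \cite[Section 7.12]{LiLo01}. We always suppose that $L<\infty$, since the bounds are empty otherwise. Then $\rho\in L^1\cap L^{4/3}\subset L^{6/5}$. For real $h\in L^{6/5}(\R^3)$ the integral $D(h,h)$ converges absolutely and is nonnegative \cite[Theorems 4.3 and 9.8]{LiLo01}. In particular, $E(\psi)$ is well defined in $(-\infty,+\infty]$.

\bigskip
The approximation of $E$ by a multiple of $L$ goes back to Dirac \cite{Di30}. In 1979 Lieb \cite{Li79} proved that $E\ge-Ce^{2/3}L$ with $C=8.52$. The constant was lowered to $1.68$ by Lieb and Oxford \cite{LiOx81} and then, with numerical help, to $1.636$ by Chan and Handy \cite{ChHa99} and to $1.58$ by Lewin, Lieb and Seiringer \cite{LeLiSe22}. For charges in a uniform background, Lieb and Narnhofer \cite{LiNa75} had already obtained the smaller value
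\[
C_0=\frac9{10}\Big(\frac{4\pi}3\Big)^{1/3}=1.45079\ldots
\]
In 2011 Benguria, Bley and Loss \cite[Theorem 1.1]{BeBlLo11} showed that this value can be approached for general densities if corrections involving $T$ are allowed: for every $0<\alpha<1$,
\begin{equation}\label{BBL}
E(\psi)\ge-\frac{1.4508}{(1-\alpha)^{1/3}}\,e^{2/3}L-\frac{0.2382}{(1-\alpha)^{1/6}}\,e^{5/6}\sqrt{TL}-\frac{1.1781}{\alpha}\,e\,T .
\end{equation}
Lewin and Lieb \cite{LeLi15} found analogous bounds, again with a free parameter, in which the correction is $\int|\nabla\rho|$ or $\int|\nabla\rho^{1/3}|^2$. Very recently P\'alsson \cite{Pa26} proved that $E\ge-C_0e^{2/3}L$ holds with no correction at all, and even with a slightly smaller constant. That proof is much longer than the one in \cite{BeBlLo11}. It uses nonlocal screening potentials, a decomposition of space into cells, the wave equation for spherical means, and a delicate comparison of two remainders.

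\bigskip
Our purpose is to give a short proof of (\ref{BBL}). It turns out to be easy to prove the following stronger inequality, which contains no parameter.

\begin{theorem}\label{main}
Every normalized wave function $\psi$ satisfies
\begin{equation}\label{exch}
E(\psi)\ge-C_0\,e^{2/3}\int_{\R^3}\rho(x)^{4/3}\,dx-\frac{3\pi}{10}\,e\,(\sqrt\rho,|p|\sqrt\rho).
\end{equation}
In particular, (\ref{BBL}) holds for every $0<\alpha<1$.
\end{theorem}

\begin{remarks}
i) Like \cite{BeBlLo11}, we begin by smearing the charges, which leaves a remainder containing the difference $\rho(y)-\rho(x)$. In \cite{BeBlLo11} this remainder is split in two, and Schwarz's inequality is applied to each part. The quantity being estimated then appears on both sides and is absorbed at the cost of $\alpha$, after which the smearing is optimized. We need none of these steps. Exchanging $x$ and $y$ shows that the remainder is of second order in $\rho(y)-\rho(x)$, and its integrand can then be compared pointwise with that of $T$.

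ii) Lemma \ref{smear} below is known. It comes from the method of Onsager \cite{On39} and Lieb and Oxford \cite{LiOx81}, and we prove it in full to keep the paper self-contained. Both this form of the lemma and the symmetrized expression (\ref{sym}) appear in Lewin and Lieb \cite{LeLi15}, the work closest to ours. Pointwise inequalities in two variables are used in \cite{LeLiSe22} to bound similar remainders by $L$. What we add is Lemma \ref{scalar}, which bounds the remainder by $T$ alone.

iii) As an inequality, (\ref{exch}) is weaker than the result of \cite{Pa26}, which we do not use. Only the proof is claimed to be new. The Appendix compares (\ref{exch}) with (\ref{BBL}).
\end{remarks}

\section{Proof of (\ref{exch})}

For fixed $\psi$, every term of (\ref{exch}) is proportional to $e^2$, so we may take $e=1$. We abbreviate $v=\frac{4\pi}3|x-y|^3$ and define
\begin{equation}\label{g}
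g(s)=\begin{cases}s-\frac32s^{4/3}+\frac12s^2,&0\le s\le1,\\[2pt] 0,&s\ge1.\end{cases}
\end{equation}
This function is continuously differentiable. It is nonnegative, because it equals $\frac12s(1-s^{1/3})^2(2+s^{1/3})$ on $[0,1]$.

\begin{lemma}[Onsager, Lieb--Oxford]\label{smear}
We have $E(\psi)\ge-C_0L-J$, where $J$ is the absolutely convergent integral
\begin{equation}\label{J}
J=\frac3{4\pi}\iint\frac{\rho(y)-\rho(x)}{|x-y|^4}\,g\big(v\rho(x)\big)\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
If $\rho(x)>0$, let $\mu_x$ be the unit charge spread with constant density $\rho(x)$ over the ball of center $x$ and radius $r_x=(\frac{4\pi}3\rho(x))^{-1/3}$. By Newton's theorem, its potential $\phi_x(y)$ equals $(3r_x^2-|x-y|^2)/(2r_x^3)$ inside the ball and $1/|x-y|$ outside. Hence $D(\mu_x,\mu_x)=\frac12\int\mu_x\phi_x=3/(5r_x)$ and, since $|x-y|^3/r_x^3=v\rho(x)$,
\begin{equation}\label{u}
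u_x(y):=\frac1{|x-y|}-\phi_x(y)=\frac3{4\pi}\,\frac{g(v\rho(x))}{\rho(x)\,|x-y|^4}\ge0 .
\end{equation}
Using this positivity twice, we find
\[
2D(\mu_x,\mu_z)=\int\phi_x\,\mu_z\le\int\frac{\mu_z(y)}{|x-y|}\,dy=\phi_z(x)\le\frac1{|x-z|}.
\]
By (\ref{density}), all the $\rho(x_i)$ are positive with probability one. Expanding $D(h,h)\ge0$ for $h=\rho-\sum_i\mu_{x_i}$ therefore gives
\[
\sum_{i<j}\frac1{|x_i-x_j|}\ge-D(\rho,\rho)+\sum_{i=1}^N\Big(\int\rho\,\phi_{x_i}-\frac3{5r_{x_i}}\Big).
\]
We take the expectation and subtract $D(\rho,\rho)$ to obtain
\begin{equation}\label{onsager}
E(\psi)\ge-\int\rho(x)\Big(\int\rho(y)u_x(y)\,dy+\frac3{5r_x}\Big)dx .
\end{equation}
Now insert $\rho(y)=\rho(x)+(\rho(y)-\rho(x))$ in the inner integral. As $u_x$ vanishes outside the ball, the first summand contributes
\begin{equation}\label{flat}
\rho(x)\int u_x=\int\mu_xu_x=\phi_x(x)-2D(\mu_x,\mu_x)=\frac3{10r_x},
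\end{equation}
and $\frac3{10r_x}+\frac3{5r_x}=C_0\rho(x)^{1/3}$. The second summand produces $J$, by (\ref{u}). Finally, $u_x(y)\le1/|x-y|$ and (\ref{flat}) give
\[
\iint\rho(x)\big(\rho(y)+\rho(x)\big)u_x(y)\,dx\,dy\le2D(\rho,\rho)+\tfrac13C_0L<\infty,
\]
so $J$ converges absolutely.
\end{proof}

\begin{lemma}\label{scalar}
For all $s,t\ge0$,
\[
(t-s)\big(g(s)-g(t)\big)\le\frac25\big(\sqrt t-\sqrt s\big)^2 .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $s<t$. On $[0,1]$ the convex function $g'(\tau)=1-2\tau^{1/3}+\tau$ has its minimum at $\tau=(2/3)^{3/2}$, where it equals $1-\sqrt{32/27}>-1/10$. For $\tau\ge1$ we have $g'(\tau)=0$. The length of $[s,t]\cap[0,1]$ is $t-s$ if $t\le1$ and $\max(1-s,0)$ if $t>1$; in both cases it is at most $1-s/t$. Thus $g(s)-g(t)\le\frac1{10}(1-s/t)$, and
\[
(t-s)\big(g(s)-g(t)\big)\le\frac{(t-s)^2}{10\,t}\le\frac25\big(\sqrt t-\sqrt s\big)^2,
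\]
because $(\sqrt t+\sqrt s)^2\le4t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Average (\ref{J}) with the integral obtained from it by exchanging $x$ and $y$. Since $v$ is symmetric, this gives
\begin{equation}\label{sym}
J=\frac3{8\pi}\iint\frac{\big(\rho(y)-\rho(x)\big)\big(g(v\rho(x))-g(v\rho(y))\big)}{|x-y|^4}\,dx\,dy .
\end{equation}
Apply Lemma \ref{scalar} with $s=v\rho(x)$ and $t=v\rho(y)$, and divide by $v$. This shows that the numerator in (\ref{sym}) is at most $\frac25(\sqrt{\rho(y)}-\sqrt{\rho(x)})^2$. Hence, by (\ref{LT}),
\[
J\le\frac3{8\pi}\cdot\frac25\cdot2\pi^2\,T=\frac{3\pi}{10}\,T,
\]
and Lemma \ref{smear} yields (\ref{exch}). The estimate (\ref{BBL}) follows term by term: its middle term is nonpositive, $C_0<1.4508\,(1-\alpha)^{-1/3}$, and $3\pi/10<1<1.1781/\alpha$.
\end{proof}

\section{Appendix}

This Appendix, which is not needed for the proof, shows what is gained by exchanging $x$ and $y$. We keep $e=1$.

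Without the exchange one can still reach (\ref{BBL}) by a pointwise estimate, but the parameter remains. In the proof of Lemma \ref{smear}, build the charges $\mu_x$ from the larger density $m(x)=\rho(x)/(1-\alpha)$. Then (\ref{u}) and (\ref{flat}) hold with $m(x)$ in place of $\rho(x)$. Inserting $\rho(y)=m(x)+(\rho(y)-m(x))$ in (\ref{onsager}), we get
\[
E(\psi)\ge-\frac{C_0L}{(1-\alpha)^{1/3}}-\frac{3(1-\alpha)}{4\pi}\iint\frac{\rho(y)-m(x)}{|x-y|^4}\,g\big(vm(x)\big)\,dx\,dy .
\]
On $[0,1]$ we have $0\le g(s)\le s(1-s)\le\frac14$. Moreover, the inequality $(a+b)^2\le a^2/(1-\alpha)+b^2/\alpha$ gives $\rho(y)-m(x)\le(\sqrt{\rho(y)}-\sqrt{\rho(x)})^2/\alpha$. Therefore
\begin{equation}\label{nosym}
E(\psi)\ge-\frac{C_0L}{(1-\alpha)^{1/3}}-\frac{3\pi}8\,\frac{1-\alpha}\alpha\,T ,
\end{equation}
which also implies (\ref{BBL}), since $3\pi/8<1.1781$.

To compare the three bounds, we use the Thomas--Fermi scaling, as in the Appendix of \cite{BeBlLo11}. Let $\rho(x)=N^2\rho_1(N^{1/3}x)$, where $\rho_1$ is a fixed probability density for which $L$ and $T$ are finite. Then $L$ is proportional to $N^{5/3}$ and $T$ to $N^{4/3}$. For large $N$ and the best choice of $\alpha$, the corrections to the leading term in (\ref{BBL}) and (\ref{nosym}) are of order $\sqrt{TL}$, that is, $N^{3/2}$. The correction in (\ref{exch}) is of order $N^{4/3}$.

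\end{document}
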